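\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\kg}{\mathfrak g}
\newcommand{\cC}{\mathscr C}
\newcommand{\cO}{\mathscr O}
\newcommand{\mE}{\mathcal E}
\newcommand{\mI}{\mathcal I}
\newcommand{\mT}{\mathcal T}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\var}{\varepsilon}
\newcommand{\wi}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}

\begin{document}
\title{Invariant Bergman kernels and the Agmon distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

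\begin{abstract}
Ma and Zhang expanded the $G$-invariant Bergman kernel of the spin$^c$ Dirac
operator on a compact symplectic manifold near the zero set of the moment map,
with an error $\cO(p^{-\infty})$. Under the same hypotheses, we prove a complete
expansion on a fixed neighborhood of this set with the error
$\cO(p^{-\infty})e^{-p\rho(x)-p\rho(x')}$, where $\rho$ is an Agmon distance
defined by the moment map. Neither integrability nor analyticity is assumed.
For an arbitrary, possibly singular, moment map, we show that the kernel decays
at least at this rate on the whole manifold. We also prove that the weight is
optimal: for a generic connection on the twisting bundle, $2\rho$ is the exact
rate of decay on the diagonal along a subsequence.
\end{abstract}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The asymptotics of the Bergman kernel for high powers of a positive line bundle
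go back to Tian \cite{T}, Catlin \cite{Ca} and Zelditch \cite{Z}. Dai, Liu and Ma
\cite{DLM} obtained the off-diagonal expansion on symplectic manifolds, where the
kernel of the spin$^c$ Dirac operator replaces the holomorphic sections. For a
Hamiltonian group action, Ma and Zhang \cite{MZ} expanded the projection onto the
invariant part of this kernel near the zero set of the moment map.

Later work mostly concerns the integrable case. It includes the scaling limits of
Paoletti \cite{P}, the CR version of Hsiao and Huang \cite{HH}, and the scaling
limits at singular points of the moment map obtained by Galasso \cite{Ga}. In the
holomorphic case one can also move far from the zero set, because the complexified
group transports invariant sections with an explicit exponential factor
(cf.\ \cite{HK}, \cite{ZZ}). This tool is not available on a symplectic manifold.
There, as far as we know, the error $\cO(p^{-\infty})$ of \cite{MZ} has not been
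improved in the directions normal to the zero set. We determine here its optimal
exponential weight.

Let $(X,\omega)$ be a compact connected symplectic manifold of dimension $2n$,
and $(L,\nabla^L)$ a Hermitian line bundle with $\frac{\ii}{2\pi}R^L=\omega$.
Let $E$ be a Hermitian vector bundle with Hermitian connection $\nabla^E$. Given
a metric $g^{TX}$, define ${\bf J}$ by $\omega=g^{TX}({\bf J}\cdot,\cdot)$, and set
$J={\bf J}(-{\bf J}^2)^{-1/2}$ and $S=\Lambda(T^{*(0,1)}X)\otimes E$. Let $D_p$ be
the spin$^c$ Dirac operator on $L^p\otimes S$.

A compact connected Lie group $G$ of dimension $n_0\geq1$ acts on $X,L,E$ and
preserves these data. Its moment map is given by
$2\pi\ii\,\mu(K)=\nabla^L_{K^X}-L_K$ for $K\in\kg$. We suppose that
$P=\mu^{-1}(0)$ is not empty. Let $P^G_p(x,x')$ be the kernel of the orthogonal
projection onto $(\Ker D_p)^G$.

We first recall the results of \cite{MZ}. If $0$ is a regular value of $\mu$,
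then $P_p^G(x,x')=\cO(p^{-\infty})$ away from the set
$\{(x,gx):x\in P,\ g\in G\}$. The main theorem \cite[Theorem 0.2]{MZ} assumes that
\begin{equation}\label{hyp}
G\text{ acts freely on }P,\qquad {\bf J}=J\text{ on }P.
\end{equation}
Let $U$ be a small $G$-neighborhood of $P$, and set $B=U/G$, $X_G=P/G$ and
$h(x)=\mathrm{vol}(Gx)^{1/2}$. A subscript $B$ denotes the induced bundles on $B$.
Put
\[
u_p(x,x')=p^{-n+\frac{n_0}2}h(x)h(x')P^G_p(x,x').
\]
At $x_0\in X_G$ use Fermi coordinates $Z=Z^0+Z^\bot$ on $B$, with $Z^0$ tangent
and $Z^\bot$ normal to $X_G$. Trivialize the bundles by parallel transport along
the rays $[0,1]Z$. Let $z_j$ be the complex coordinates of $Z^0$, and
\[
\varphi_2=-\frac\pi2\sum_j\big(|z_j|^2+|z_j'|^2-2z_j\ov z'_j\big)
-\pi|Z^\bot|^2-\pi|Z'^\bot|^2 .
\]
Then there are polynomials $Q_r(Z,Z')$ of parity $r$, smooth in $x_0$, with
$Q_0=2^{n_0/2}I_{\bC\otimes E}$, such that for $k,m\in\bN$ and small $Z,Z'$,
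\begin{multline}\label{MZ}
\Big|u_p(Z,Z')-\sum_{r=0}^kp^{-\frac r2}(Q_re^{\varphi_2})(\sqrt pZ,\sqrt pZ')\Big|\\
\leq Cp^{-\frac{k+1}2}\,
\frac{(1+\sqrt p|Z^0|+\sqrt p|Z'^0|)^{M_k}}{(1+\sqrt p|Z^\bot|+\sqrt p|Z'^\bot|)^{m}}\,
e^{-c\sqrt p|Z-Z'|}+\cO(p^{-\infty}).
\end{multline}
Here $I_{\bC\otimes E}$ is the projection onto forms of degree $0$, and the density
$\kappa$ of \cite{MZ} has been absorbed in the $Q_r$. The expansion may be
differentiated in $Z,Z',x_0$. Its main terms are Gaussian in $Z^\bot$, so the last
term of \eqref{MZ} hides them once $|Z^\bot|\gg(\log p/p)^{1/2}$.

For an arbitrary action, set
\begin{equation}\label{rho}
\begin{split}
V(x)&=\sup\big\{4\pi^2\mu(K)(x)^2:K\in\kg,\ |K^X_x|\leq1\big\}\in[0,\infty],\\
\rho(x)&=\inf_\gamma\int\sqrt{V(\gamma)}\,|\dot\gamma|,
\end{split}
\end{equation}
where $\gamma$ runs over the Lipschitz paths from $P$ to $x$. We call this integral
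the $V$-length of $\gamma$, and $\rho$ the Agmon distance to $P$. It does not
depend on $E$.

Our first result localizes the kernel near $P$, with no hypothesis on $\mu$.

\begin{thm}\label{t1}
There is $c>0$ such that for $m\in\bN$, $p\geq1$ and $x,x'\in X$,
\begin{equation}\label{gauss}
|\nabla^mP^G_p(x,x')|\leq C_m\,p^{n+\frac m2}\,e^{-cp\,(d(x,P)^2+d(x',P)^2)}.
\end{equation}
Moreover,
\begin{equation}\label{rate}
\limsup_{p\to\infty}\frac1p\log|P^G_p(x,x')|\leq-\rho(x)-\rho(x').
\end{equation}
\end{thm}

The following is the main result. Its hypotheses are those of \eqref{MZ}.

\begin{thm}\label{t2}
Assume \eqref{hyp}. If $U$ is small enough, there are smooth sections $\Psi$ of
$L_B\boxtimes L_B^*$ and $a_r$ $(r\in\bN)$ of $S_B\boxtimes S_B^*$ on $B\times B$
such that for $k,m\in\bN$, $p\geq 1$ and all $x,x'\in B$,
\begin{equation}\label{main}
\Big|\nabla^m\Big(p^{-n+\frac{n_0}2}P^G_p-\Psi^p\sum_{r=0}^kp^{-r}a_r\Big)(x,x')\Big|
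\leq C_{k,m}\,p^{m-k-1}\,e^{-p\rho(x)-p\rho(x')}.
\end{equation}
The section $\Psi$ does not depend on $E$, and
\begin{equation}\label{pos}
|\Psi(x,x')|\leq e^{-\rho(x)-\rho(x')}.
\end{equation}
At $(x_0,x_0)$, $x_0\in X_G$, we have $\Psi=\exp(\varphi_2+\cO(|Z|^3+|Z'|^3))$ and
$a_0=2^{n_0/2}h^{-2}I_{\bC\otimes E}$.
\end{thm}

Taylor expansion of $\Psi$ and $a_r$ gives back the terms of \eqref{MZ}. In
particular, the error $\cO(p^{-\infty})$ there is now multiplied by
$e^{-p\rho(x)-p\rho(x')}$, with no loss in the exponent. This enlarges the region
in which the expansion has a small \emph{relative} error.

\begin{cor}\label{c3}
Assume \eqref{hyp}, and let $A>0$, $k\in\bN$. Uniformly for
$|Z^\bot|,|Z'^\bot|\leq A(\log p/p)^{1/4}$ and $|Z^0-Z'^0|\leq A(\log p/p)^{1/2}$,
\[
P^G_p=p^{n-\frac{n_0}2}\,\Psi^p\Big(\sum_{r=0}^kp^{-r}a_r+\cO(p^{-k-1})\Big).
\]
\end{cor}

One may ask whether $\rho$ can be replaced by a larger function, as it often can
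in the holomorphic case. Our last result shows that it cannot. It uses the
following condition, where $G_y$ is the stabilizer of $y$:
\begin{equation}\label{fix}
\begin{gathered}
\text{for $p$ in an infinite set $\mathbb P\subset\bN$ and all $y\in P$,}\\
\text{$G_y$ fixes a nonzero vector of $(L^p\otimes E)_y$.}
\end{gathered}
\end{equation}
This holds if $G$ acts freely on $P$. It also holds for any $\mu$ if $E=\bC$ with
the trivial action. Indeed, $G_y$ then acts on $L_y$ through its group of
components, and there are finitely many orbit types.

\begin{thm}\label{t4}
Suppose that $n\geq2$, that $G$ acts freely at some point of $X$, and that
\eqref{fix} holds. Fix all the data except $\nabla^E$. In the $\cC^\infty$ topology
there is a dense $G_\delta$ set of $G$-invariant Hermitian connections $\nabla^E$,
for each of which
\begin{equation}\label{exact}
\limsup_{p\to\infty}\frac1p\log|P^G_p(x,x)|=-2\rho(x)
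\end{equation}
for all $x$ in a dense $G_\delta$ subset of $X$.
\end{thm}

\begin{rem}
i) By Theorem \ref{t4}, no function exceeding $\rho$ on an open set can replace it
in \eqref{rate}. In Section \ref{s3.4} we show that the same is true in general for
the remainder in \eqref{main}, and that Corollary \ref{c3} does not extend to a
fixed neighborhood of $P$.

ii) Sharpness is proved on the diagonal only. Between distant points of $P$ we do
not improve the bound $\cO(p^{-\infty})$. For trivial $G$, Christ \cite{C} showed
that the decay between distant points need not be exponential.

iii) Theorems \ref{t1} and \ref{t4} allow $0$ to be a singular value of $\mu$. We
prove no expansion in that case.
\end{rem}

On invariant sections, $D_p^2$ is a Schr\"odinger operator with potential $p^2V$
and a magnetic field of size $p$. The bound \eqref{rate} follows Agmon's method
\cite{A}. Expansions with remainders weighted by the Agmon distance are due to
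Helffer and Sj\"ostrand \cite{HS1} when there is no magnetic field; see \cite{HS3}
for weak fields. Here the field is strong, the phase is complex, and its eikonal
equation cannot in general be solved exactly. We solve it to infinite order in
$-\log|\Psi|-\rho(x)-\rho(x')$, by the almost holomorphic method of Melin and
Sj\"ostrand \cite{MeS} (cf.\ also \cite{MS}). The maximum principle then carries
\eqref{MZ} outwards.

The idea that lack of analyticity can slow down magnetic decay is found in the
examples of Erd\H os \cite{E} and Christ \cite{C}. To reach the exact rate, we
perturb the connection successively at points $A\log p/p$ apart. On this scale
the magnetic field has no effect.

The plan of the paper is the following. Section \ref{s1} studies $\rho$ and proves
Theorem \ref{t1}. Section \ref{s2} proves Theorem \ref{t2} and Corollary \ref{c3}.
Section \ref{s3} proves Theorem \ref{t4}.

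Notation: $c,C$ are positive constants independent of $p$, which may change from
line to line. We write $c(\cdot)$ for the Clifford action and $\|\cdot\|$ for the
$L^2$ norm. A function is \emph{flat} on a set if all its derivatives vanish there.
An Ad-invariant norm on $\kg$ is fixed.

\section{The Agmon distance associated to a moment map}\label{s1}

In Sections \ref{s1.1} and \ref{s1.2} we establish the properties of $V$, $\rho$
and $\mu$ that are needed at singular orbits. In Section \ref{s1.3} we prove
Theorem \ref{t1}.

We use the normal form of Marle and Guillemin--Sternberg
\cite[Proposition 2.5]{SL}, which holds for any compact group. Let $y\in P$,
$H=G_y$ and $\mathfrak q=\mathfrak h^\bot$. Near $Gy$,
\begin{equation}\label{nf}
X\simeq G\times_H(\mathfrak q^*\times W),\qquad
\mu([g,\eta,v])=\mathrm{Ad}^*_g(\eta+\mu_W(v)).
\end{equation}
Here $W$ is a symplectic representation of $H$, and $\mu_W:W\to\mathfrak h^*$ is its
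quadratic moment map.

\subsection{Properties of $V$ and $\rho$}\label{s1.1}
For $j\geq1$ set
\[
V_j=\sup\{4\pi^2\mu(K)^2:|K^X|^2+|K|^2/j\leq1\}.
\]
These smooth invariant functions vanish exactly on $P$ and increase to $V$. Define
$\rho_j$ by \eqref{rho} with $V_j$ in place of $V$.

\begin{lemma}\label{l1}
The function $V:X\to[0,\infty]$ is continuous, and a path of finite $V$-length
starting on $P$ avoids $\{V=\infty\}$. The functions $\rho_j$ increase to $\rho$.
\end{lemma}
\begin{proof}
Being $\sup V_j$, the function $V$ is lower semicontinuous. If $V(y)=\infty$, there
is $K$ with $K^X_y=0$ and $\mu(K)(y)\neq0$. Then $\sqrt V\geq c/d(\cdot,y)$ near $y$,
which proves the assertion on paths.

If $V(y)<\infty$, then $\mu(y)$ vanishes on $\kg_y$, so $G_y$ acts trivially on some
power $L^k_y$. Take an invariant unit section $\sigma$ of $L^k$ on $Gy$, and extend
it by parallel transport along normal geodesics. Write
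$\nabla\sigma=2\pi\ii\,k\,\theta\otimes\sigma$. Then $\theta(K^X)=\mu(K)$, and
$\theta_y$ vanishes on the normal space. Hence $V\leq4\pi^2|\theta|^2$, with equality
at $y$. So $V$ is continuous at $y$.

Suppose that $\rho_\infty=\lim\rho_j(x)<\infty$ and $0<\delta<d(x,P)$. Follow an
almost minimizing path for $V_j$ from $x$ until it first reaches
$\{d(\cdot,P)=\delta\}$. Since $V_j\geq V_1\geq c_\delta$ on these paths, their
Riemannian lengths are bounded. After reparametrization, a subsequence converges to
a Lipschitz path whose $V_i$-length is at most $\rho_\infty$ for every $i$. By
monotone convergence, so is its $V$-length. Join it to $P$ by a segment of length
$\delta$ and let $\delta\to0$. This gives $\rho(x)\leq\rho_\infty$.
\end{proof}

Let $X_0$ be the set of points with trivial stabilizer. If it is not empty, it is
open and dense. Its complement is then a finite union of submanifolds of
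codimension at least $2$, since a stratum of codimension $1$ would give an element
of the connected group $G$ that reverses the orientation. Thus $X_0$ is connected,
and $\rho$ is finite and continuous on it.

\begin{lemma}\label{l2}
Let $x\in X_0\setminus P$ and $\var>0$. There is a path $\gamma$, parametrized by
arc length, from a point $\gamma(0)\in P$ to $x$, of $V$-length at most
$\rho(x)+\var$, which lies in $X_0\setminus P$ except for $\gamma(0)$. It can be
chosen so that, for some $c_1\in\,]0,1[$ and all small $\delta>0$, the closed ball
$\ov B(\gamma(\delta),c_1\delta)$ lies in $X_0\setminus P$.
\end{lemma}
\begin{proof}
Take an almost minimizing path. Let $y$ be its last point on $P$, and keep only the
part after a later point close to $y$. This part lies in the open set
$\{0<V<\infty\}$. By general position we can move it into $X_0$, keeping the end
point $x$, with a small change of $V$-length. In \eqref{nf} its initial point is
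some $[g,\eta,v]$. Join this point to $P$ by $[g,\lambda\eta,\lambda v]$,
$0\leq\lambda\leq1$. The added $V$-length is small. Both $X_0$ and $P$ are invariant
under $G$ and under these dilations, which gives the remaining properties.
\end{proof}

\subsection{A lower bound for the moment map}\label{s1.2}
Write $d_P=d(\cdot,P)$.

\begin{lemma}\label{l3}
There is $c>0$ such that for each $x\in X$ some $K\in\kg$ with $|K|\leq1$ satisfies
\begin{equation}\label{loj}
|\mu(K)(x)|\geq c\,d_P(x)\big(|K^X_x|+d_P(x)\big).
\end{equation}
\end{lemma}
\begin{proof}
The assertion is local, independent of the metric, and clear away from $P$. We
prove it near $y\in P$ for all Hamiltonian actions of compact groups. The proof is
by induction on the dimension, and then on the number of components, of $H=G_y$.

First, \eqref{loj} holds on the representation $W$ in \eqref{nf}. Indeed, both sides
depend only on the component of $v$ in the complement $W_1$ of $W^H$, and they are
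homogeneous of degree $2$. On the unit sphere of $W_1$ all stabilizers are proper
subgroups of $H$, so induction and compactness apply.

By invariance we may take $x=[1,\eta,v]$. Put $\delta=d(v,\mu_W^{-1}(0))$, so that
$d_P(x)\leq C(|\eta|+\delta)$. If $|\eta|\geq\delta$, choose a unit vector
$K\in\mathfrak q$ with $\eta(K)=|\eta|$. Then $\mu(K)(x)\geq c\,d_P(x)$, which
suffices. If $|\eta|<\delta$, choose $K\in\mathfrak h$ satisfying \eqref{loj} at
$v\in W$. Then $|\mu(K)(x)|\geq c\,\delta(|Kv|+\delta)$, while
$|K^X_x|\leq C(|Kv|+\delta)$ and $d_P(x)\leq C\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}\label{s1.3}
Rescale a ball of radius $p^{-1/2}$ to unit size, in the radial trivialization.
The interior elliptic estimate then gives, for $s\in\Ker D_p$,
\begin{equation}\label{ell}
|\nabla^ms(x)|\leq C_mp^{\frac{n+m}2}\|s\|_{L^2(B(x,p^{-1/2}))}.
\end{equation}
Let $b_p(x)$ be the norm of the evaluation map $s\mapsto s(x)$ on $(\Ker D_p)^G$.
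With operator norms on the fibers,
\[
|P^G_p(x,x)|=b_p(x)^2,\qquad |P^G_p(x,x')|\leq b_p(x)b_p(x').
\]
The same inequality holds for derivatives. So it is enough to estimate a section
$s\in(\Ker D_p)^G$ with $\|s\|=1$.

Let $\phi$ be an invariant Lipschitz function and $u=e^{p\phi}s$. Then
$D_pu=p\,c(d\phi)u$, and the Lichnerowicz formula gives
\begin{equation}\label{agm}
\|\nabla u\|^2\leq\int_X\big(p^2|d\phi|^2+Cp\big)|u|^2.
\end{equation}
Since $u$ is invariant, $\nabla_{K^X}u=(2\pi\ii\,p\,\mu(K)+\mu^S(K))u$, with $\mu^S$
independent of $p$. Hence
\[
|K^X|\,|\nabla u|\geq(2\pi p|\mu(K)|-C|K|)\,|u|.
\]
Apply this to the vector $K$ of Lemma \ref{l3} at the points where $p\,d_P^2$ exceeds
a large constant. Apply it also to the vector realizing $V_j$. We obtain, almost
everywhere,
\begin{equation}\label{low}
|\nabla u|^2\geq(c^2p^2d_P^2-Cp)|u|^2,\qquad |\nabla u|^2\geq(p^2V_j-C_jp)|u|^2.
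\end{equation}

Take $\phi=\frac c4d_P^2$. By \eqref{agm} and \eqref{low},
$\int(p\,d_P^2-C)|u|^2\leq0$. Therefore $\|u\|^2$ is bounded by a constant times the
integral of $|u|^2$ over $\{p\,d_P^2\leq C+1\}$, where $p\phi$ is bounded. So
$\|u\|\leq C$, and \eqref{ell} gives \eqref{gauss}.

Now take $\phi=(1-\var)\rho_j$. Then $\int(\var pV_j-C_j)|u|^2\leq0$. The sets
$\{\var pV_j\leq C_j+1\}$ shrink to $P$, so $\|u\|\leq e^{o(p)}$. By \eqref{ell},
$\limsup p^{-1}\log b_p\leq-(1-\var)\rho_j$. Letting $\var\to0$ and $j\to\infty$
proves \eqref{rate}. \qed

\section{Asymptotic expansion of the invariant Bergman kernel}\label{s2}

Throughout this Section we assume \eqref{hyp}. Section \ref{s2.1} gives the equation
satisfied by $u_p$. In Section \ref{s2.2} we rewrite \eqref{MZ} in terms of a phase
and an amplitude. In Section \ref{s2.3} we correct both by flat terms. Theorem
\ref{t2} is proved in Section \ref{s2.4}.

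\subsection{The induced operator on $B\times B$}\label{s2.1}
On $B$ the function $V$ is smooth, and $V=4\pi^2|Z^\bot|^2+\cO(|Z^\bot|^3)$. For such
a nondegenerate well, the Agmon distance is smooth near $X_G$ \cite{HS2}. The graph
of $d\rho$ is the unstable manifold of $X_G$ for the Hamiltonian $|\xi|^2-V$, and
\begin{equation}\label{eik}
|d\rho|^2=V,\qquad\rho=\pi|Z^\bot|^2+\cO(|Z^\bot|^3).
\end{equation}

Set $M=B\times B$, ${\bf L}=L_B\boxtimes L_B^*$, ${\bf S}=S_B\boxtimes S_B^*$, and
\[
\mathsf V=V(x)+V(x'),\qquad\varrho=\rho(x)+\rho(x').
\]
Let $\Sigma\subset M$ be the diagonal of $X_G\times X_G$. Add the operator
$hD_p^2h^{-1}$ acting in $x$ and its conjugate acting in $x'$. By
\cite[Proposition 2.7]{MZ}, the section $u_p$ of ${\bf L}^p\otimes{\bf S}$ satisfies
\begin{equation}\label{Hp}
H_pu_p=0,\qquad H_p=\nabla^*\nabla+p^2\mathsf V+p\mathcal R_1+\mathcal R_0,
\end{equation}
where $\mathcal R_0,\mathcal R_1$ are endomorphisms of ${\bf S}$ independent of $p$.

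For a nowhere vanishing section $\Psi$ of ${\bf L}$, let $\vartheta=-\nabla\Psi/\Psi$,
and let $\vartheta^\sharp$ be the dual complex vector field. Extending the metric
bilinearly, we have
\begin{equation}\label{conj}
\begin{gathered}
\Psi^{-p}H_p\Psi^p=p^2\mE+p\mT+H',\\
\mE=\mathsf V-\langle\vartheta,\vartheta\rangle,\qquad
\mT=2\nabla_{\vartheta^\sharp}+\operatorname{div}\vartheta^\sharp+\mathcal R_1,
\end{gathered}
\end{equation}
where $H'=\nabla^*\nabla+\mathcal R_0$ acts on ${\bf S}$.

Suppose that $\Psi=e^\varphi$ near $(x_0,x_0)\in\Sigma$, with $\varphi-\varphi_2$ of
order $3$. The model operator in \cite[\S3.1]{MZ} shows that $\vartheta(0)=0$ and
that $\mE$ vanishes to order $3$. It also shows that the part of $\mT$ preserving
the degree of polynomials is $\mT_0=4\pi(\mathcal V+\mathcal N)$. Here $\mathcal N$
is the total form degree on ${\bf S}$, and
\begin{equation}\label{euler}
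\mathcal V=\sum_j\big((\ov z_j-\ov z_j')\partial_{\ov z_j}+(z_j'-z_j)\partial_{z'_j}\big)
+\sum_l\big(Z_l^\bot\partial_{Z_l^\bot}+Z_l'^\bot\partial_{Z_l'^\bot}\big).
\end{equation}
In the variables $z,\ \ov z',\ \ov z-\ov z',\ z'-z,\ Z^\bot,\ Z'^\bot$, the field
$\mathcal V$ is the Euler operator of the last four groups. So an element of
$\Ker\mT_0$ is a polynomial in $(z,\ov z')$. In particular, for a polynomial $q$,
\begin{equation}\label{K}
\mT_0q=0\ \text{ and }\ q|_\Sigma=0\quad\Longrightarrow\quad q=0.
\end{equation}

\subsection{A phase along the diagonal of $X_G$}\label{s2.2}

\begin{prop}\label{p1}
Near $\Sigma$ there are smooth sections $\Psi_0$ of ${\bf L}$, independent of $E$,
and $a^0_r$ of ${\bf S}$, such that for all $k$,
\begin{equation}\label{wkb0}
u_p=\Psi_0^p\sum_{r=0}^kp^{-r}a^0_r+\cO(p^{-k-1}).
\end{equation}
At each point of $\Sigma$, $\log\Psi_0-\varphi_2$ is of order $3$ and $a_0^0=Q_0$.
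For $\Psi_0$, the expressions $\mE$ and $\mT a^0_r+H'a^0_{r-1}$ $($with $a^0_{-1}=0)$
are flat on $\Sigma$.
\end{prop}
\begin{proof}
Fix $x_0$ and put $t=p^{-1/2}$. Let $\varphi$ be a polynomial with quadratic part
$\varphi_2$, no lower terms, and $\varphi|_\Sigma=0$. The formal expansion of
$u_p(tZ,tZ')$ given by \eqref{MZ} can be written as
\[
e^{t^{-2}\varphi(tZ,tZ')}\sum_kt^kq_k(Z,Z'),
\]
where $q_k$ is a polynomial of parity $k$ and $q_0=Q_0$. By \eqref{MZ} at $Z=Z'=0$,
the restriction $u_p|_\Sigma$ has an expansion in powers of $1/p$ in the
$\cC^\infty$ topology. Hence $\deg(q_k|_\Sigma)\leq k$.

We construct $\varphi$ by induction. Suppose that $k\geq1$, that $\mE$ vanishes to
order $k+2$, and that $\deg q_i\leq i$ for $i<k$. This holds for $k=1$ with
$\varphi=\varphi_2$. Let $e$ be the part of $\mE$ of degree $k+2$. After rescaling,
the coefficient of $t^j$ in $\mT$ raises the degree by at most $j$, and the
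coefficient of $t^j$ in $t^2H'$ raises it by at most $j-2$. So \eqref{Hp} and
\eqref{conj} give, at order $t^k$,
\[
\deg\big(e\,q_0+\mT_0q_k+\Delta_0q_k\big)\leq k,
\]
where $\Delta_0$ is the Euclidean Laplacian. By \eqref{K}, $\deg q_k\leq k+2$. The
part $q$ of $q_k$ of degree $k+2$ satisfies $\mT_0q=-e\,q_0$ and $q|_\Sigma=0$.

Let $\phi=\operatorname{Tr}(q_0q)/\operatorname{Tr}(q_0^2)$. Since $q_0$ is a multiple
of the projection on degree $0$, we get $4\pi\mathcal V\phi=-e$. Then \eqref{K} gives
$q=\phi q_0$. Replacing $\varphi$ by $\varphi+\phi$ removes $e$ from $\mE$ and $q$
from $q_k$, and leaves $q_i$ unchanged for $i<k$. By parity we now have
$\deg q_k\leq k$. This completes the induction.

We obtain a formal series $\varphi$. It is determined by $\varphi_2$, $\mE=0$ and
$\varphi|_\Sigma=0$, so it does not depend on $E$. Since $q_k$ has degree at most $k$
and parity $k$, we can write $\sum t^kq_k=\sum t^{2r}a^0_r(tZ,tZ')$ with formal series
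$a_r^0$. All coefficients are smooth in $x_0$.

The slices $\{Z'^0=0\}$, as $x_0$ varies, are the fibers of a tubular neighborhood
of $\Sigma$. By Borel's lemma, choose smooth $\Psi_0$ and $a^0_r$ having the Taylor
series $e^\varphi$ and $a_r^0$ on each slice. Near $\Sigma$,
\begin{equation}\label{dec}
|\Psi_0|\leq e^{-c\,d(\cdot,\Sigma)^2}.
\end{equation}
Thus Taylor's formula and \eqref{MZ} give \eqref{wkb0}. Comparing the rescaled limits
of its two sides identifies the full $2$-jet of $\Psi_0$ on $\Sigma$.

The derivatives of both sides of \eqref{wkb0} are polynomially bounded in $p$. By
interpolation, $H_p(\Psi_0^p\sum_{r\leq k}p^{-r}a_r^0)=\cO(p^{-k'})$, where
$k'\to\infty$ with $k$. Within distance $t$ of $\Sigma$, $|\Psi_0^p|$ is bounded
below. In \eqref{conj}, the monomials $p^{-r}(tZ,tZ')^\alpha$ are linearly
independent functions of $(t,Z,Z')$. So the coefficient of each power of $p$ is flat
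on $\Sigma$. The first coefficient is $\mE a_0^0$, whence $\mE$ is flat. The others
then give the transport equations.
\end{proof}

\subsection{The eikonal and transport equations}\label{s2.3}
Flatness on $\Sigma$ is not enough for \eqref{main}, because $|\Psi_0|e^{\varrho}$ need
not be smaller than $1$ away from $\Sigma$. We need the following stronger statement.

\begin{prop}\label{p2}
On a neighborhood of $\Sigma$ there are smooth sections $\Psi$ and $a_r$, with the
same Taylor series on $\Sigma$ as $\Psi_0$ and $a^0_r$, such that
\[
f:=-\log|\Psi|-\varrho\geq0
\]
and, for all $r,N\in\bN$,
\begin{equation}\label{res}
|\mE|+|\mT a_r+H'a_{r-1}|\leq C_{r,N}f^N.
\end{equation}
The section $\Psi$ does not depend on $E$.
\end{prop}
\begin{proof}
Give $M$ a real analytic structure near $\Sigma$ for which $\Sigma$ is analytic, and
take a complexification $M^\bC\supset\Sigma^\bC$. In this proof $z$ denotes
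holomorphic coordinates on $M^\bC$, and $w$ denotes those among them that define
$\Sigma^\bC$. A tilde denotes an almost holomorphic extension, so that
$\ov\partial\wi u=\cO(|\Ima z|^\infty)$. The usual construction in charts lets us
choose $\wi u$ vanishing, or flat, on $\Sigma^\bC$ when $u$ is so on $\Sigma$.

Let $\vartheta_0=-\nabla\Psi_0/\Psi_0$ and $\mZ_0=\vartheta_0^\sharp$. By
\eqref{euler}, $\mZ_0$ vanishes on $\Sigma$, and its linearization acts as $2\pi$ on
the normal bundle.

\smallskip
\emph{Step 1. Linear equations.}
Let $\dot z=\mZ(z)$ be a smooth flow that fixes $\Sigma^\bC$ and has the same
linearization on $\Sigma$ as $\wi\mZ_0$. Backward trajectories starting near $\Sigma$
remain in a chart and satisfy
\begin{equation}\label{contr}
|w(\tau)|\leq Ce^{\pi\tau}|w(0)|,\qquad\tau\leq0.
\end{equation}
The same holds for the flow of $\operatorname{Re}\mZ|_M$ on $M$.

Let $\mathsf m$ be a smooth matrix function and let $g$ be flat on $\Sigma^\bC$. Then
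the equation $\dot\alpha+\mathsf m\alpha=g$ along the flow has a unique solution flat
on $\Sigma^\bC$, namely
\begin{equation}\label{duh}
\alpha(z)=\int_{-\infty}^0\mathcal P(\tau,z)\,g(z(\tau))\,d\tau,
\qquad|\mathcal P|\leq Ce^{C|\tau|},
\end{equation}
where $\mathcal P$ is the propagator. Indeed, each derivative of $\mathcal P$ and of
$z(\tau)$ grows at most exponentially. By \eqref{contr}, flat functions decay along
the trajectory faster than any exponential.

Suppose moreover that $g=\cO(|\Ima z|^\infty)$, and that there is a function
$\mI\geq0$ on $M$ such that the trajectory from each real point $x$ satisfies
\begin{equation}\label{im}
|\Ima z(\tau)|\leq Ce^{C|\tau|}\mI(x)^{1/2}.
\end{equation}
Taking geometric means, $|g|\leq C|\Ima z|^{2N}|w|^{N'}$ for all $N,N'$. With
$N'\gg N$, formula \eqref{duh} gives
\begin{equation}\label{neg}
|\alpha(x)|\leq C_N\,\mI(x)^N|w|^N\quad\text{for $x\in M$ and all $N$.}
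\end{equation}
We call functions satisfying \eqref{neg} \emph{negligible}.

\smallskip
\emph{Step 2. Construction of the phase.}
For $\Psi=\Psi_0e^{-\chi}$ we have $\mE=-2\mathsf H(x,d\chi)$, where
\[
\mathsf H(x,\eta)=\tfrac12\langle\eta,\eta\rangle+\eta(\mZ_0)-\tfrac12\mE_0 .
\]
Here $\mE_0$, the value of $\mE$ for $\Psi_0$, is flat on $\Sigma$. Extend the
coefficients of $\mathsf H$. On the holomorphic cotangent bundle of $M^\bC$, consider
the intrinsically defined flow
\begin{equation}\label{ham}
\dot z=\partial_\eta\wi{\mathsf H},\qquad\dot\eta=-\partial_z\wi{\mathsf H}.
\end{equation}
The points $(z,0)$ with $z\in\Sigma^\bC$ are equilibria. Over $\Sigma$ the
linearization is block triangular. Its eigenvalues are $0,2\pi$ on the base and
$0,-2\pi$ on the fiber, and each diagonal block is semisimple.

Each equilibrium near $\Sigma$ therefore has a strong unstable manifold, consisting
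of the trajectories that converge to it at the rate $\cO(e^{\pi\tau})$ as
$\tau\to-\infty$. These manifolds are smooth and depend smoothly on the equilibrium,
by the implicit function theorem on the space of such curves (cf.\ \cite{I}). They
are tangent to the zero section and complementary to $\Sigma^\bC$. So their union is
a smooth graph $\eta=\eta(z)$, invariant under the backward flow.

In a norm adapted to the eigenspaces, \eqref{ham} gives
$\frac d{d\tau}|\eta|\leq|\eta|+\cO(|w|^\infty)$ on this graph. Integrating from
$-\infty$ shows that $\eta(z)$ is flat on $\Sigma^\bC$. The projected flow
$\dot z=\mZ(z)$ is thus as in Step 1. From now on $\wi{\mathsf H}$ and its derivatives
are evaluated on the graph. Define the flat function
\[
\wi\chi(z)=\int_{-\infty}^0(\eta\cdot\dot z-\wi{\mathsf H})\,d\tau,
\]
and set $\chi=\wi\chi|_M$ and $\Psi=\Psi_0e^{-\chi}$. By \eqref{ham}, with $L_\mZ$ the
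Lie derivative along the flow,
\begin{equation}\label{def}
\frac d{d\tau}\wi{\mathsf H}=\partial_{\ov z}\wi{\mathsf H}\cdot\dot{\ov z},\qquad
L_\mZ(d\wi\chi-\eta\,dz)=-\partial_{\ov z}\wi{\mathsf H}\,d\ov z .
\end{equation}
The right hand sides are flat on $\Sigma^\bC$ and are $\cO(|\Ima z|^\infty)$.

\smallskip
\emph{Step 3. Positivity.}
On $M$ write $\vartheta_0+\eta=\xi+\ii\,\sigma$ with real $1$-forms $\xi,\sigma$. Then
$\mZ|_M=(\xi+\ii\,\sigma)^\sharp$. Let $x(\tau)$ be the trajectory of $\xi^\sharp$ with
$x(0)=x$, and set
\[
\mI(x)=\int_{-\infty}^0|\sigma(x(\tau))|^2\,d\tau .
\]
The integral converges because $\sigma=\cO(|w|)$, and $\mI(x(\tau))\leq\mI(x)$ for
$\tau\leq0$. By the inequalities of Gronwall and Cauchy--Schwarz, the trajectory
$z(\tau)$ from $x$ satisfies
\begin{equation}\label{gron}
|z(\tau)-x(\tau)|\leq Ce^{C|\tau|}\mI(x)^{1/2}.
\end{equation}
This implies \eqref{im}. By \eqref{def} and Step 1, $\mathsf H(x,\eta(x))$ and
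$d\chi-\eta$ are negligible on $M$. Hence $\mE$ is negligible.

Since the connection is Hermitian, $\operatorname{Re}\vartheta=-d\log|\Psi|$. So,
modulo negligible terms,
\[
df=\xi-d\varrho,\qquad|\xi|^2-|\sigma|^2=\mathsf V=|d\varrho|^2,
\]
and consequently
\[
df(\xi^\sharp)=\langle\xi-d\varrho,\xi\rangle
=\tfrac12\big(|\sigma|^2+|\xi-d\varrho|^2\big).
\]
Integrate along $x(\tau)$, using $f|_\Sigma=0$, \eqref{contr}, and \eqref{neg} with
$N=1$. Near $\Sigma$ we get
\[
f\geq\tfrac12\mI-C|w|\,\mI\geq\tfrac14\mI .
\]
Thus $f\geq0$, and every negligible function is $\cO(f^\infty)$.

\smallskip
\emph{Step 4. The amplitudes.}
After adding a complementary bundle, we may suppose ${\bf S}$ trivial. Then
$\frac12\mT=\vartheta^\sharp+\mathsf m$ with a matrix function $\mathsf m$. Suppose
$a_{r-1}$ has been constructed. Then $g=-\frac12(\mT a_r^0+H'a_{r-1})$ is flat on
$\Sigma$.

Let $\mZ'$ be an almost holomorphic extension of $\vartheta^\sharp$. On $M$ it differs
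from $\mZ$ by a negligible field, so its trajectories also satisfy \eqref{gron}. Let
$\wi\alpha$ be the flat solution of
$\frac d{d\tau}\wi\alpha+\wi{\mathsf m}\wi\alpha=\wi g$ along its flow. Applying
$\partial_{\ov z_k}$ to this equation gives a linear system for $\ov\partial\wi\alpha$
along the same flow, with source
\[
\partial_{\ov z_k}\wi g-(\partial_{\ov z_k}\wi{\mathsf m})\wi\alpha
-\sum_l(\partial_{\ov z_k}\mZ'_l)\,\partial_{z_l}\wi\alpha .
\]
This source is flat and $\cO(|\Ima z|^\infty)$. By Step 1, $\ov\partial\wi\alpha$ is
negligible on $M$. Hence $(\vartheta^\sharp+\mathsf m)(\wi\alpha|_M)-g$ is negligible.

Let $a_r$ be $a_r^0+\wi\alpha|_M$ multiplied by a fixed cut-off function equal to $1$
near $\Sigma$. Then $a_r$ is globally defined and the induction continues. The bound
\eqref{res} holds for all $r$ on the interior of the set where the cut-off equals $1$.
\end{proof}

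\subsection{Proof of Theorem \ref{t2}}\label{s2.4}
The $a_r$ are supported in a fixed neighborhood of $\Sigma$, on which $f\geq0$ and
$\Psi$ satisfies \eqref{dec}. Outside their supports we cut off $\Psi$, which
preserves \eqref{pos}. By \eqref{dec}, $f\geq c\,d(\cdot,\Sigma)^2-\varrho$. So for
small $\varrho_0>0$, the function $f$ is bounded below at the points of
$\{\varrho\leq\varrho_0\}$ where the cut-off of Step 4 is not locally constant. Thus
\eqref{res} holds on the part of $\{\varrho\leq\varrho_0\}$ that meets the supports.

Set $R_k=u_p-\Psi^p\sum_{r\leq k}p^{-r}a_r$. On $\{\varrho\leq\varrho_0\}$ we have
\begin{equation}\label{three}
|H_pR_k|\leq Cp^{-k}e^{-p\varrho},\qquad|R_k|\leq Cp^{-k-1},\qquad
|R_k|\leq Ce^{-c_0p}\ \text{ on }\{\varrho=\varrho_0\},
\end{equation}
with $c_0>0$ independent of $k$. The first bound follows from \eqref{conj},
\eqref{res} and $f^Ne^{-pf}\leq C_Np^{-N}$. The second follows from \eqref{wkb0}
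and \eqref{dec}, since flat corrections contribute $\cO(p^{-\infty})$ and
$u_p=\cO(p^{-\infty})$ away from $\Sigma$. The third follows from \eqref{gauss} and
$f\geq0$.

Let $\Delta$ be the nonnegative scalar Laplacian on $M$, and
$\mathcal H=\Delta+p^2\mathsf V-C_1p$ with $C_1=\sup(|\mathcal R_1|+|\mathcal R_0|)$.
Kato's inequality gives $\mathcal H|R_k|\leq|H_pR_k|$ where $R_k\neq0$. For
$\nu\geq1$ put $\psi=(p\varrho)^\nu e^{-p\varrho}$. Since $|d\varrho|^2=\mathsf V$, on
$\{p\varrho\geq\nu\}$ we have
\[
\frac{(\Delta+p^2\mathsf V)\psi}{\psi}
=p^2\mathsf V\Big(\frac{2\nu}{p\varrho}-\frac{\nu^2-\nu}{(p\varrho)^2}\Big)
+p\Big(\frac\nu{p\varrho}-1\Big)\Delta\varrho
\geq p\Big(\nu\frac{\mathsf V}\varrho-C\Big).
\]
By \eqref{eik}, $\mathsf V\geq c\varrho$. So we can fix $\nu$, independent of $k$,
such that $\mathcal H\psi\geq p\psi$ and $p^2\mathsf V-C_1p>0$ on
$\{\nu/p\leq\varrho\leq\varrho_0\}$. By \eqref{three} and the maximum principle, on
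this set
\[
|R_k|\leq Cp^{-k-1}\psi+Ce^{-c_0p}.
\]
Together with the second bound in \eqref{three}, this gives
\[
|R_k|\leq Cp^{\nu-k-1}e^{-p\varrho}\qquad\text{on }
\{\varrho\leq\min(\varrho_0,c_0/2)\}.
\]
As $k$ is arbitrary and each term is $\cO(p^{-r}e^{-p\varrho})$, the factor $p^\nu$
can be removed.

On balls of radius $1/p$ the weight $e^{-p\varrho}$ varies by a bounded factor. On a
slightly smaller set, elliptic estimates for \eqref{Hp} therefore give
$|\nabla^mu_p|\leq C_mp^me^{-p\varrho}$. The same bound holds for each $\Psi^pa_r$.
Interpolation on these balls yields $|\nabla^mR_{k'}|\leq Cp^{m-k-1}e^{-p\varrho}$ for
$k'$ large, and hence the same bound for $R_k$. Dividing by $h(x)h(x')$ and
shrinking $U$ proves Theorem \ref{t2}. \qed

\begin{proof}[Proof of Corollary \ref{c3}]
Choose the base point so that $Z'^0=0$. By \eqref{eik}, $f=\frac\pi2|Z^0|^2$ up to
terms of order $3$. Since $f\geq0$, its cubic part vanishes when $Z^0=0$. Hence
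\[
f\leq C\big(|Z^0|^2+|Z^\bot|^4+|Z'^\bot|^4\big).
\]
In the stated region this gives $e^{-p\varrho}\leq p^{C_A}|\Psi|^p$. Apply
\eqref{main} with an order larger than $k+C_A$.
\end{proof}

\section{Optimality of the Agmon distance}\label{s3}

In this Section the hypotheses are those of Theorem \ref{t4}. Section \ref{s3.1} gives
a lower bound near $P$. Section \ref{s3.2} shows that a small change of $\nabla^E$
carries a lower bound one step in any direction. We iterate this in Section
\ref{s3.3}, and discuss an example in Section \ref{s3.4}.

Fix $\nabla^E$ and an integer $N\geq n+3$. For a real invariant $1$-form $\alpha$, the
connection $\nabla^E+\ii\,\alpha$ has the Dirac operator
$D_{p,\alpha}=D_p+\ii\,c(\alpha)$. Let $b_{p,\alpha}$ be the corresponding function
$b_p$. If $\|\alpha\|_{\cC^N}\leq1$, then $b_{p,\alpha}\leq Cp^{n/2}$ by \eqref{ell}. By
\cite{MM} (cf.\ \cite[Theorem 2.2]{MZ}), we also have
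\begin{equation}\label{gap}
\operatorname{Spec}D_{p,\alpha}^2\subset\{0\}\cup[cp,\infty[
\end{equation}
for large $p$. This is uniform in such $\alpha$, since the Lichnerowicz formula
involves $\nabla^E$ only through its curvature.

\subsection{A lower bound near $P$}\label{s3.1}

\begin{lemma}\label{l4}
Let $y_0\in P$, $c_1\in\,]0,1[$, and let $\delta>0$ be small enough. If
$d(y,y_0)\leq\delta$, then for large $p\in\mathbb P$,
\[
\sup_{B(y,c_1\delta)}b_p\geq p^{-C}e^{-\delta p}.
\]
\end{lemma}
\begin{proof}
Let $P_p$ be the projection onto $\Ker D_p$. By \cite[Proposition 4.1,
Theorem 4.18$'$]{DLM}, its kernel is $\cO(p^{-\infty})$ off the diagonal, and in normal
coordinates at $y_0$,
\[
p^{-n}P_p(Z,0)=c\,e^{-pq(Z)}I_{\bC\otimes E}
+\cO\big(p^{-1/2}e^{-c'\sqrt p|Z|}\big)+\cO(p^{-\infty}),
\]
with $q$ a positive definite quadratic form. Let $\sigma$ be a unit vector as in
\eqref{fix}. Then
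\[
\langle P^G_p(y_0,y_0)\sigma,\sigma\rangle
=\int_G\langle g\cdot P_p(g^{-1}y_0,y_0)\sigma,\sigma\rangle\,dg,
\]
and the integrand depends only on $gG_{y_0}$. Take $g=e^K$ with $K\perp\kg_{y_0}$.
Since $\mu=0$ on the orbit, $g$ acts on $L$ by parallel transport along the orbit of
the one-parameter group. This differs from radial parallel transport by a phase
$1+\cO(|K|^3)$. After the substitution $K\mapsto K/\sqrt p$, as in \cite[\S4.3]{MZ},
the integral is asymptotic to $c\,p^{n-\dim(Gy_0)/2}$. The orbit is isotropic, so this
tends to infinity. Thus there is $s\in(\Ker D_p)^G$ with $\|s\|=1$ and
$|s(y_0)|\geq1$.

Now let $Z$ be normal coordinates at $y$ divided by $\delta$, use the radial
trivialization, and put $\hbar=(\delta p)^{-1}$. Then $p^{-2}D_p^2$ is a semiclassical
operator with a real scalar principal symbol, whose coefficients differ by
$\cO(\delta)$ from those of $|\xi|^2$. For $\lambda>16/c_1^2$, the weight
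$\psi=e^{-\lambda|Z|^2}$ satisfies H\"ormander's subellipticity condition for $|\xi|^2$
on $\{c_1/4\leq|Z|\leq4\}$. It therefore does so for our symbol when $\delta$ is small.
The Carleman estimate (cf.\ \cite[\S3]{LL}) states that for $u$ supported in this
annulus,
\[
\hbar^{1/2}\big(\|e^{\psi/\hbar}u\|+\|e^{\psi/\hbar}\hbar\,\partial u\|\big)
\leq C\|e^{\psi/\hbar}p^{-2}D_p^2u\| .
\]
The matrix valued terms are $\cO(\hbar)$ and have been absorbed on the left.

Apply this to $s$ times a cut-off equal to $1$ on $\{c_1/2\leq|Z|\leq3\}$. Writing
$\psi$ as a function of $|Z|$ and using \eqref{ell}, we get
\[
e^{\psi(2)/\hbar}\|s\|_{L^2(|Z|\leq2)}
\leq p^C\Big(e^{1/\hbar}\sup_{|Z|<c_1}|s|+e^{\psi(3)/\hbar}\Big).
\]
The norm on the left is at least $p^{-C}$, by \eqref{ell} at $y_0$. So the last term
can be absorbed, and the lemma follows.
\end{proof}

\subsection{Perturbation of the connection}\label{s3.2}
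We regard invariant sections over $X_0$ as sections over the Riemannian manifold
$X_0/G$, of dimension $\ell=2n-n_0$.

\begin{lemma}\label{l5}
Let $\mathcal K\subset(X_0\setminus P)/G$ be compact, and let $A,T,C_1>0$. The
following holds for large $p$. Suppose that $\|\alpha\|_{\cC^N}\leq1/2$, that
$s\in(\Ker D_{p,\alpha})^G$ has norm $1$, and that $y\in\mathcal K$ satisfies
\[
s_0:=|s(y)|\geq e^{-Tp},\qquad|s|\leq C_1s_0\ \text{ on }B(y,2/p).
\]
Then for every $y'$ with $d(y,y')=A\log p/p$ there is a real invariant $1$-form
$\alpha'$ such that
\begin{equation}\label{step}
\|\alpha'-\alpha\|_{\cC^N}\leq p^{-2},\qquad
b_{p,\alpha'}(y')\geq p^{-N-8-A\sqrt{V(y)}}\,s_0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $Z$ be normal coordinates at $y$ multiplied by $p$, and use the radial
trivialization. Then $y'=R\nu$ with $R=A\log p$ and $|\nu|=1$. Put $v=\sqrt{V(y)}$,
which is bounded above and below. Let $\zeta_0$ be the vector tangent to the orbit
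with $\langle\zeta_0,K^X\rangle=2\pi\mu(K)$, so that $|\zeta_0|=v$. On invariant
sections, for $|Z|\leq2p^{1/4}$,
\[
p^{-1}D_{p,\alpha}=D_\infty+\mathcal D,\qquad
D_\infty=\sum_{j=1}^\ell c(e_j)\partial_j+\ii\,c(\zeta_0).
\]
Here the $e_j$ form a horizontal orthonormal basis, and $\mathcal D$ is a first order
operator whose coefficients and their first derivatives are $\cO((1+|Z|)/p)$. Since
$\zeta_0\perp e_j$, we have $D_\infty^2=-\sum\partial_j^2+v^2$.

\smallskip
\emph{Step 1. The model source.}
Put $\zeta=-v\nu+\ii\,\zeta_0$. For an orthonormal basis $\{e_a\}$ of $TX$,
\[
\sum_ac(e_a)c(\zeta)c(e_a)=(2n-2)c(\zeta),\qquad
c(\zeta)c(e_a)+c(e_a)c(\zeta)=-2\langle\zeta,e_a\rangle .
\]
Let $\mathsf a=\max_a|c(\zeta)c(e_a)s(y)|$. As $n\geq2$, the first identity gives
$|c(\zeta)s(y)|\leq C\mathsf a$. The second then gives $s_0\leq C\mathsf a$. Choose
$e=e_a$ realizing $\mathsf a$, and extend it by the trivialization to an invariant
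$1$-form.

Let $\beta=\theta(Z/r)\,e$, where $\theta\geq0$ is a fixed nonzero bump function in
the unit ball and $r$ is a small constant. Then $\|\beta\|_{\cC^0}\leq C$ and
$\|\beta\|_{\cC^N}\leq Cp^N$. By elliptic estimates, $s$ is $\cO(s_0)$ in
$\cC^2(|Z|\leq1)$. Let $\Gamma$ be the decaying fundamental solution of
$-\sum\partial_j^2+v^2$, and set
\[
g=c(\beta)s,\qquad u_\infty=D_\infty(\Gamma*g).
\]
Then $D_\infty u_\infty=g$ and $|u_\infty|+|\partial u_\infty|\leq Cs_0e^{-v|Z|}$. Recall
that $\Gamma(R\nu)\sim cR^{(1-\ell)/2}e^{-vR}$, and that for $|Z|\leq1$,
\[
(D_\infty\Gamma)(R\nu-Z)=\Gamma(R\nu)\,e^{v\langle\nu,Z\rangle}\big(c(\zeta)+\cO(1/R)\big).
\]
Since $s(Z)=s(y)+\cO(rs_0)$ on the support of $\beta$, we can fix $r$ so small that
\begin{equation}\label{model}
|u_\infty(R\nu)|\geq c\,s_0R^{(1-\ell)/2}e^{-vR}.
\end{equation}

\smallskip
\emph{Step 2. The first variation.}
For $\tau\in\bC$ with $|\tau|\leq1$, let $\Pi_\tau$ be the Riesz projection of
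$D_{p,\alpha}+\ii\,\tau c(\beta)$ for the circle $|\lambda|=\sqrt{cp}/2$, with $c$ as in
\eqref{gap}. It is holomorphic in $\tau$ and uniformly bounded. Put $\tau_0=p^{-N-3}$.
For $\tau\in[-\tau_0,\tau_0]$, $\Pi_\tau$ is the orthogonal projection onto
$\Ker D_{p,\alpha+\tau\beta}$, by \eqref{gap}. By analytic continuation,
\begin{equation}\label{ker}
(D_{p,\alpha}+\ii\,\tau c(\beta))\Pi_\tau=0\qquad\text{for }|\tau|\leq1.
\end{equation}
Let $u=\ii\,p\,\partial_\tau\Pi_\tau s|_{\tau=0}$. By \eqref{ker},
$p^{-1}D_{p,\alpha}u=g$. Since $\Pi_\tau^2=\Pi_\tau$, the section $u$ is orthogonal to
$\Ker D_{p,\alpha}$. So \eqref{gap} gives $\|u\|\leq p^Cs_0$.

We compare $u$ with $u_\infty$. Fix $\kappa\in\,]0,1[$ with $\kappa Av\leq1/2$ on
$\mathcal K$, and put $\psi=(1-\kappa)v(R-||Z|-R|)$. For $u'$ supported in
$\{|Z|\leq2p^{1/4}\}$,
\[
\|D_\infty u'\|^2=\|\partial u'\|^2+v^2\|u'\|^2,\qquad
\|c(d\psi)u'\|\leq(1-\kappa)\|D_\infty u'\| .
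\]
The coefficients of $\mathcal D$ are $\cO(p^{-3/4})$ there. It follows that
\[
\|e^\psi u'\|\leq C\|e^\psi(D_\infty+\mathcal D)u'\|.
\]
Apply this to $u-u_\infty$ times a cut-off equal to $1$ for $|Z|\leq p^{1/4}$. We have
$(D_\infty+\mathcal D)(u-u_\infty)=-\mathcal Du_\infty$ and
$\|e^\psi\mathcal Du_\infty\|\leq Cs_0/p$. The derivative of the cut-off contributes
$\cO(p^{-\infty})s_0$, because $\psi\leq-cp^{1/4}$ on its support. The interior
elliptic estimate on the unit ball around $R\nu$ now gives
\[
|(u-u_\infty)(R\nu)|\leq Cs_0\,p^{-1}e^{-(1-\kappa)vR}\leq Cs_0\,p^{-1/2}e^{-vR}.
\]
By \eqref{model}, the function $F(\tau)=(\Pi_\tau s)(y')$ satisfies
\begin{equation}\label{der}
|F'(0)|\geq p^{-2-Av}s_0 .
\end{equation}

\smallskip
\emph{Step 3. A real perturbation.}
By \eqref{ker} and elliptic estimates near $y'$, $|F|\leq p^C$ on the unit disc. So on
$[-\tau_0,\tau_0]$, $F$ differs from its Taylor polynomial of degree $p^2$ by at most
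$e^{-p^2}$. Bernstein's inequality for this polynomial gives
\[
|F'(0)|\leq p^2\tau_0^{-1}\Big(\max_{[-\tau_0,\tau_0]}|F|+e^{-p^2}\Big).
\]
By \eqref{der} and $s_0\geq e^{-Tp}$, some real $\tau$ with $|\tau|\leq\tau_0$ has
$|F(\tau)|\geq p^{-N-8-Av}s_0$. For this $\tau$, the section $\Pi_\tau s$ lies in
$(\Ker D_{p,\alpha+\tau\beta})^G$ and has norm at most $1$. Thus
$\alpha'=\alpha+\tau\beta$ satisfies \eqref{step}.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}\label{s3.3}
The loss $p^{-N-8}$ in \eqref{step} does not depend on $A$. For large $A$ it is small
compared with the cost $p^{-A\sqrt V}$ of the step, and this leads to the exact rate.

\begin{prop}\label{p3}
Let $U'$ be a neighborhood of $x\in X_0\setminus P$, and let $\var>0$. For all large
$p\in\mathbb P$ there are $y\in U'$ and a real invariant $1$-form $\alpha$ with
\[
\|\alpha\|_{\cC^N}\leq p^{-1/2},\qquad b_{p,\alpha}(y)\geq e^{-p(\rho(x)+\var)}.
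\]
\end{prop}
\begin{proof}
Take $\gamma$ and $c_1$ from Lemma \ref{l2}, with $\var/4$ in place of $\var$. Let
$\Omega$ be the component of $(X_0\setminus P)/G$ containing $x$. For small
$\delta,\var'>0$, choose a smooth function $\lambda\geq\sqrt V+\var'$ on $\Omega$ such
that $\lambda^2$ times the quotient metric is complete. We can require equality on the
images of $\ov B(\gamma(\delta),c_1\delta)$ and of the part of $\gamma$ after time
$\delta$. Let $\phi$ be the distance to $x$ in this complete metric. If $\delta,\var'$
are small, then $\phi\leq\rho(x)+\var/2$ on the image of the ball.

For integers $0\leq j\leq p^{3/2}$, set
\[
\mathcal M_j=\sup\big\{b_{p,\alpha}(y)e^{-p\phi(y)}:
y\in\Omega,\ \|\alpha\|_{\cC^N}\leq jp^{-2}\big\}.
\]
Let $T=\rho(x)+\var$, and take $\delta<\var/2$. By Lemma \ref{l4},
\[
2e^{-Tp}\leq\mathcal M_0\leq\mathcal M_j\leq Cp^{n/2}.
\]
Hence there is $j\leq p^{3/2}-1$ with $\mathcal M_{j+1}\leq2\mathcal M_j$. Choose
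$\alpha$ and $y$ admissible for $\mathcal M_j$, and a unit section
$s\in(\Ker D_{p,\alpha})^G$, such that
\[
|s(y)|e^{-p\phi(y)}\geq\mathcal M_j/2 .
\]
Then $|s(y)|\geq e^{-Tp}$, and $y$ lies in the compact set $\{\phi\leq T+1\}$. Moreover
$|s|\leq2|s(y)|e^{p(\phi-\phi(y))}$. Since $\phi$ is locally Lipschitz, Lemma \ref{l5}
applies. We use it with $A=(N+10)/\var'$.

Suppose that $y$ is not in the image of $U'$. On a minimizing geodesic of the complete
metric from $y$ to $x$, take $y'$ with $d(y,y')=A\log p/p$. Then
$p(\phi(y)-\phi(y'))\geq(\lambda(y)-o(1))A\log p$. By \eqref{step},
\[
\mathcal M_{j+1}\geq\tfrac12\mathcal M_j\,p^{A\var'-N-8-o(1)}>2\mathcal M_j ,
\]
a contradiction. So $y$ has a representative in $U'$, and $b_{p,\alpha}(y)\geq e^{-Tp}$.
\end{proof}

We now finish the proof of Theorem \ref{t4}. The set $X_0\setminus P$ is open and dense,
since $\mu$ is a submersion on $X_0$. Let $U'$ run over a countable base of its
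topology, and let $l\geq1$. Let $\mathcal O_{U',l}$ be the interior of the set of
invariant Hermitian connections for which
\begin{equation}\label{bai}
b_p(y)>e^{-p(\rho(y)+1/l)}\quad\text{for some }p\geq l
\end{equation}
holds at some $y\in U'$.

Proposition \ref{p3} applies to every $\nabla^E$ and every $N\geq n+3$. With the
continuity of $\rho$ on $X_0$, it gives connections satisfying \eqref{bai} arbitrarily
close to any given one, and with $p$ so large that \eqref{gap} holds nearby. For such
$p$, the function $b_p$ depends continuously on the connection. Hence
$\mathcal O_{U',l}$ is dense. By Baire's theorem, the intersection of these sets is a
dense $G_\delta$.

For a connection in this intersection and each $l$, the set of $y\in X_0\setminus P$
satisfying \eqref{bai} is open and dense. On the intersection of these sets,
$\limsup p^{-1}\log b_p\geq-\rho$. Together with \eqref{rate}, this proves
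\eqref{exact}. \qed

\subsection{Example: circle actions on K\"ahler manifolds}\label{s3.4}
Let $G=S^1$ act holomorphically on a K\"ahler manifold, with $n\geq2$, ${\bf J}=J$,
$E=\bC$, and freely on $P$. Let $K$ generate $\kg$ and write $\mu=\mu(K)$. Suppose that
the orbit length is not constant on any neighborhood of $x_0$ in $X_G$. We claim that
the open set
\[
\Omega_+=\big\{x\in B:|\Psi(x,x)|<e^{-2\rho(x)}\big\}
\]
has $x_0$ in its closure.

Since $\Psi$ does not depend on $\nabla^E$, we may test this with the trivial
connection. An invariant holomorphic section satisfies $\nabla_{JK^X}s=-2\pi p\mu s$, and
$JK^X=\operatorname{grad}\mu$. So for large $p$ the derivative of $\log P^G_p(x,x)$ along
$\operatorname{grad}\mu$ is $-4\pi p\mu$. If the claim were false, Theorem \ref{t2} would
give $-\frac1{2p}\log P^G_p(x,x)\to\rho(x)$ near $x_0$, and hence
$d\rho(\operatorname{grad}\mu)=2\pi\mu$. As $|d\rho|=2\pi|\mu|/|K^X|$, this forces
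$d\rho=2\pi\mu\,d\mu/|K^X|^2$. This form is closed only if $|K^X|$ is locally constant on
the levels of $\mu$, contrary to our assumption.

Now take $\nabla^E$ generic, and let $x\in\Omega_+$ be a generic point close to $x_0$.
The main terms in \eqref{main} at $(x,x)$ are exponentially smaller than
$e^{-2p\rho(x)}$. By \eqref{exact}, the \emph{remainder} is therefore of size
$e^{-2p\rho(x)+o(p)}$ along a subsequence. So the weight in \eqref{main} is attained, and
the relative expansion of Corollary \ref{c3} holds on no fixed neighborhood of $P$.

\end{document}
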